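\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\OS}{\operatorname{OS}}
\newcommand{\oOS}{\overline{\OS}}
\newcommand{\bOmega}{\overline{\Omega}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\eps}{\varepsilon}

\title{Canonical forms of oriented matroids by a signed count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eur and Lam showed that a triangulation of an oriented matroid determines a canonical
form in the Orlik--Solomon algebra, characterized by a recursion on residues. We give a
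short proof of their theorem. An iterated residue of a simplex is a signed count of the
lexicographic extensions that it contains, and this count is additive over a
triangulation. The argument shows directly that the form does not depend on the
triangulation, and it gives the expansion of the form in the no-broken-circuit basis.
\end{abstract}

\maketitle

\section{Introduction}

A projective polytope carries a canonical differential form, whose residues are the
canonical forms of its facets. This is the basic example in the theory of positive
geometries \cite{ABL}. When the polytope is a chamber of a hyperplane arrangement, the form
lies in the Orlik--Solomon algebra, which depends only on the matroid of the arrangement.

\smallskip
Eur and Lam \cite[Theorem 2.5]{EL} constructed such a form for every oriented matroid. They
define it as a sum over a triangulation, and prove that it is the only solution of a residue
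recursion. Their proof, the only one that we know of, is an induction on the rank. It uses
Santos's theorem that links in triangulations are triangulations, a three-case analysis of
how a triangulation meets a parallel class, a second induction for oriented matroids that
are not acyclic, and the deletion-contraction exact sequence. They note in
\cite[Remark 2.8]{EL} that they have no direct proof of independence of the triangulation.

\smallskip
In Section~\ref{sec:main}, we replace these steps by one double count. An ordered basis has
$2^r$ lexicographic extensions, where $r$ is the rank. We count with signs those that lie in
the convex hull of a set $S$. For a simplex $S$, the count is an iterated residue. For the
whole ground set, it is $1$ or $0$, according to whether the basis spans a flag of faces. A
triangulation covers each extension in the convex hull exactly once, so we obtain every
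iterated residue of the form (Proposition~\ref{prop:flag}), and the theorem is read off from
these numbers. We use triangulations only through their covering and proper intersection
properties, both of which are also inputs in \cite{EL}.

\smallskip
Our tools have precedents. The duality between no-broken-circuit (NBC) bases and iterated
residues is due to Szenes \cite[\S3]{Sze}; see also \cite[\S4]{BV}. We include its short
proof. Alternating sums over the $2^r$ chambers adjacent to a flag go back to Varchenko and
Gelfand \cite{VG}, and are used for topes of oriented matroids by Shaw and Yuen \cite{SY}.
Our count is a polar version, with extensions in place of topes. For real vector
configurations, Brion and Vergne \cite{BV} relate residues to jumps of functions on cones
through the Laplace transform. Residues along flags are also central in Lam's work
\cite{Lam}, which takes the theorem of \cite{EL} as an input. Our contribution is to compute
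them directly from a triangulation, without assuming realizability.

\smallskip
In Section~\ref{sec:nbc}, we expand the canonical form in the NBC basis. For polytopes, a
formula of this kind is due to Brown and Dupont \cite[\S6]{BD}. Section~\ref{sec:examples}
contains two examples.

\section{Canonical forms and flags of flats}\label{sec:main}

Our reference for oriented matroids is \cite{BLVSWZ}. Fix a loopless oriented matroid $\cM$
of rank $r\geq 1$ on a finite set $E$, with underlying matroid $\rM$ and closure operator
$\cl$. An \emph{atom} is a flat of rank one. A subset of $E$ is \emph{acyclic} if it contains
no positive circuit, and $\cM$ is acyclic if $E$ is. We will use the \emph{Farkas lemma}:
each element of an oriented matroid lies in a positive circuit or in a positive cocircuit,
and never in both \cite[\S3.4]{BLVSWZ}.

\medskip
Let $R$ be a commutative ring with unit. Take the exterior algebra over $R$ with one
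generator $e_a$ for each atom $a$. Put $e_i=e_a$ for $i\in a$, and for a sequence
$S=(s_1,\dots,s_k)$ in $E$ put
\[
e_S=e_{s_1}\cdots e_{s_k},\qquad \partial e_S=\sum_{j=1}^k(-1)^{j-1}e_{S\setminus s_j}.
\]
The \emph{Orlik--Solomon algebra} $\OS^\bullet(\rM)$ is the quotient by the relations
$\partial e_S=0$ for dependent $S$, and the \emph{reduced} algebra $\oOS^\bullet(\rM)$ is the
kernel of $\partial$ on $\OS^\bullet(\rM)$. The identity $x=\partial(e_ix)+e_i\partial x$
shows that $e_S=0$ for dependent $S$, and then that $\oOS^{r-1}(\rM)$ is spanned by the
$\partial e_B$ with $B$ an ordered basis.

The \emph{residue} at an atom $a$ is the standard linear map
$\Res_a\colon\OS^\bullet(\rM)\to\OS^{\bullet-1}(\rM/a)$ given by
\[
\Res_a(e_Se_a)=e_S\quad\text{and}\quad\Res_a(e_S)=0\qquad\text{for $S$ disjoint from $a$;}
\]
see \cite[Chapter 3]{OT}. By these formulas it commutes with $\partial$, so it restricts to
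the reduced algebras.

\begin{rem}\label{rem:sign}
The operator called $\partial$ in \cite{EL} is $(-1)^{k-1}$ times ours in degree $k$. Using it
multiplies the form in Theorem~\ref{thm:main} by $(-1)^{r-1}$, and the only effect on the
theorem is a minus sign in property (2). That sign is missing from the statement in
\cite{EL}. Indeed, for the Boolean matroid on $\{1,2\}$ with $\chi(1,2)=1$, their form is
$e_1-e_2$, which has residue $-1$ at $2$, whereas the contraction by $2$ has form $+1$. With
the usual $\partial$ adopted here, their statement holds as written.
\end{rem}

The \emph{flag} of an ordered basis $I=(i_1,\dots,i_r)$ is the chain of flats
\[
E=F_0\supsetneq F_1\supsetneq\dots\supsetneq F_r=\emptyset,\qquad
F_k=\cl(i_{k+1},\dots,i_r).
\]
The contraction $\cM_k:=\cM/F_k$ is loopless of rank $k$, and $\cM_r=\cM$. Write $\Res_{i_k}$
for the residue at the atom $F_{k-1}\setminus F_k$ of $\cM_k$, and define the \emph{iterated
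residue}
\[
\Res_I:=\Res_{i_2}\circ\dots\circ\Res_{i_r}\colon\ \oOS^{r-1}(\rM)\longrightarrow
\oOS^0(\rM/F_1)=R,
\]
which is the identity if $r=1$. On a monomial, $\Res_{i_k}$ either removes an entry lying in
$F_{k-1}\setminus F_k$ or gives zero. Since residues commute with $\partial$, every ordered
basis $B$ satisfies
\begin{equation}\label{eq:resB}
\Res_I(\partial e_B)=
\begin{cases}
1&\text{if $B$ has the same flag as $I$,}\\
0&\text{if no reordering of $B$ has the same flag as $I$.}
\end{cases}
\end{equation}
Identify $E$ with $\{1,\dots,n\}$, and call $I$ an \emph{NBC basis} if $i_k=\min F_{k-1}$ for
all $k$. Such a basis is increasing.

\begin{lem}[cf.\ \cite{Sze,BV}]\label{lem:nbc}
Every $x\in\oOS^{r-1}(\rM)$ satisfies $x=\sum_{I\text{ NBC}}\Res_I(x)\,\partial e_I$. In
particular, $x$ is determined by its iterated residues.
\end{lem}

\begin{proof}
If an increasing basis $B=(b_1,\dots,b_r)$ is not NBC, then some $\cl(b_k,\dots,b_r)$ contains
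an element $c<b_k$. The relation $\partial e_{(c,b_k,\dots,b_r)}=0$ expresses $e_B$ through
monomials with a smaller sum of entries. Hence the $\partial e_B$ with $B$ an NBC basis span
$\oOS^{r-1}(\rM)$.

By \eqref{eq:resB}, it remains to show that NBC bases $B$ and $I$ are equal if a reordering of
$B$ has the flag of $I$. In that case $B\cap F_{k-1}$ spans $F_{k-1}$. If $b_j$ is its least
element, then $F_{k-1}\subseteq\cl(b_j,\dots,b_r)$, and the minimum of the latter flat is
$b_j$. So $i_k=\min F_{k-1}=b_j$ belongs to $B$, for every $k$.
\end{proof}

For a single-element extension $\cM\cup p$ and $S\subseteq E$, write $p\in\conv(S)$ if some
circuit has negative part $\{p\}$ and positive part contained in $S$. We take
\emph{triangulations} in the sense of Santos \cite{San}; every oriented matroid has one. By
\cite[Theorem 2.4(a),(b)]{San}, a triangulation $\Delta$ is a set of bases with the following
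properties for every extension $\cM\cup p$.
\begin{itemize}
\item[(T1)] \emph{Covering.} If $p\in\conv(E)$, then $p\in\conv(B)$ for some $B\in\Delta$.
\item[(T2)] \emph{Proper intersection.} If $p\in\conv(B)$ and $p\in\conv(B')$ with
$B,B'\in\Delta$, then $p\in\conv(B\cap B')$.
\end{itemize}
A chirotope $\chi$ of $\cM$ and an element $i$ of an atom $a$ give the chirotope
$\chi/i:=\chi(\,\cdot\,,i)$ of $\cM/a$. If $a$ is acyclic, all $i\in a$ give the same
chirotope, denoted $\chi/a$. The product $\chi(B)\partial e_B$ is unchanged when $B$ is
reordered.

\begin{thm}[{\cite[Theorem 2.5]{EL}}]\label{thm:main}
Let $\chi$ be a chirotope of a loopless oriented matroid $\cM$ of rank $r$. The element
\[
\bOmega(\cM,\chi):=\sum_{B\in\Delta}\chi(B)\,\partial e_B\ \in\ \oOS^{r-1}(\rM)
\]
is the same for all triangulations $\Delta$ of $\cM$, and it has the following properties.
\begin{enumerate}
\item If $r=1$, then $\bOmega(\cM,\chi)$ equals $\chi(i)$, for any $i\in E$, when $\cM$ is
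acyclic, and equals $0$ otherwise.
\item If $r\geq2$ and $a$ is an atom, then $\Res_a\bOmega(\cM,\chi)$ equals
$\bOmega(\cM/a,\chi/a)$ when $a$ is acyclic, and equals $0$ otherwise.
\end{enumerate}
No other assignment of elements of $\oOS^{r-1}(\rM)$ to the pairs $(\cM,\chi)$ satisfies (1)
and (2).
\end{thm}

All parts of the theorem come from the following formula, which we prove afterwards.

\begin{prop}\label{prop:flag}
For every triangulation $\Delta$ and every ordered basis $I$ of $\cM$, we have
\[
\Res_I\sum_{B\in\Delta}\chi(B)\,\partial e_B=
\begin{cases}
\chi(I)&\text{if $\cM_1,\dots,\cM_r$ are all acyclic,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The right side of the formula does not involve $\Delta$, so neither does $\bOmega(\cM,\chi)$,
by Lemma~\ref{lem:nbc}. The same lemma gives uniqueness, because (1) and (2) determine all
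iterated residues. Property (1) is the case $r=1$ of the formula.

For (2), choose $i\in a$ and an ordered basis $I'$ of $\cM/a$, and put $I=(I',i)$. Then
$\Res_I=\Res_{I'}\circ\Res_a$ and $\chi(I)=(\chi/i)(I')$, and the contractions along the flag
of $I'$ are $\cM_1,\dots,\cM_{r-1}$. If $\cM_{r-1}=\cM/a$ is acyclic, then every positive
circuit of $\cM$ lies in $a$, so $\cM_r=\cM$ is acyclic exactly when $a$ is. Comparing the
formulas for $\cM$ and $\cM/a$, we see that $\Res_{I'}\Res_a\bOmega(\cM,\chi)$ equals
$\Res_{I'}\bOmega(\cM/a,\chi/a)$ if $a$ is acyclic, and $0$ otherwise. Now apply
Lemma~\ref{lem:nbc} to $\rM/a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flag}]
Define the \emph{level} of a cocircuit $Y$ to be the largest $k$ with $Y(i_k)\neq0$, that is,
the least $k$ such that $Y$ vanishes on $F_k$. Observe that
\begin{equation}\label{eq:zeros}
\text{cocircuits $Y_1,\dots,Y_k$ of levels $1,\dots,k$ have common zero set $F_k$.}
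\end{equation}
Indeed, this zero set is a flat containing $F_k$. Its rank is at most $r-k$, because each
$Y_j$ is nonzero at the common zero $i_j$ of $Y_1,\dots,Y_{j-1}$.

For $\eps\in\{\pm1\}^r$, let $\cM\cup p_\eps$ be the lexicographic extension by
$[i_r^{\eps_r},\dots,i_1^{\eps_1}]$; see \cite[\S7.2]{BLVSWZ}. It is defined by the rule that a
cocircuit $Y$ of level $k$ takes the value $Y(p_\eps)=\eps_kY(i_k)$. For a spanning set
$S\subseteq E$, consider the signed count
\[
\sigma(S):=\sum_{\eps\,:\,p_\eps\in\conv(S)}\eps_1\cdots\eps_r .
\]
As $Y(p_\eps)$ is never zero, $p_\eps$ is not in the closure of fewer than $r$ elements of $E$.
So by (T1) and (T2), each $p_\eps\in\conv(E)$ lies in $\conv(B)$ for exactly one $B\in\Delta$,
and
\begin{equation}\label{eq:add}
\sum_{B\in\Delta}\sigma(B)=\sigma(E).
\end{equation}
We will show that $\chi(I)$ times this identity is the desired formula.

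Call a cocircuit of $\cM$ a \emph{wall} of $S$ if it is nonnegative on $S$ and its zero set is
spanned by a subset of $S$. The Farkas lemma, applied to the restriction to $S\cup p_\eps$ with
$p_\eps$ reoriented, says that $p_\eps\in\conv(S)$ if and only if no wall of $S$ is negative at
$p_\eps$. In other words,
\begin{equation}\label{eq:cube}
p_\eps\in\conv(S)\iff\eps_k=Y(i_k)\text{ for every $k$ and every wall $Y$ of $S$ of level $k$.}
\end{equation}
Call $S$ \emph{full} if it has a wall of each level. If $S$ has no wall of level $k$, then
changing the sign of $\eps_k$ cancels the terms of $\sigma(S)$ in pairs. Thus $\sigma(S)=0$
unless $S$ is full.

\smallskip
\emph{The ground set.} The walls of $E$ are the positive cocircuits. If $E$ is full, then only
$\eps=(1,\dots,1)$ satisfies \eqref{eq:cube}, so $\sigma(E)=1$. The walls of level at most $k$
are the positive cocircuits of $\cM_k$. If $\cM_k$ is acyclic, one of them is nonzero at $i_k$,
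and so has level $k$. Conversely, if $E$ is full, they cover $E\setminus F_k$ by
\eqref{eq:zeros}, and so $\cM_k$ is acyclic. Hence $\sigma(E)$ is $1$ if $\cM_1,\dots,\cM_r$ are
all acyclic, and is $0$ otherwise.

\smallskip
\emph{A basis.} It remains to prove that every basis $B=(b_1,\dots,b_r)$ satisfies
\begin{equation}\label{eq:simplex}
\chi(I)\,\sigma(B)=\chi(B)\Res_I(\partial e_B).
\end{equation}
The walls of $B$ are its fundamental cocircuits $Y_1,\dots,Y_r$, where $Y_k$ is positive at
$b_k$ and zero on $B\setminus b_k$. If $B$ has the flag of $I$, then each $Y_k$ has level $k$.
The converse also holds, since \eqref{eq:zeros} then puts $b_{k+1},\dots,b_r$ in $F_k$. So $B$
is full if and only if some reordering of it has the flag of $I$. If none does, both sides of
\eqref{eq:simplex} vanish.

Otherwise, order $B$ to have that flag. Then $\Res_I(\partial e_B)=1$ by \eqref{eq:resB}, and
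$\sigma(B)=\prod_kY_k(i_k)$ by \eqref{eq:cube}. Put $B_k=(b_1,\dots,b_k,i_{k+1},\dots,i_r)$. The
bases $B_{k-1}$ and $B_k$ agree outside position $k$, and $Y_k$ vanishes on those $r-1$ entries.
The pivoting property of chirotopes \cite[\S3.5]{BLVSWZ} therefore gives
\[
\chi(B_{k-1})\,\chi(B_k)=Y_k(i_k)\,Y_k(b_k)=Y_k(i_k).
\]
The product over $k$ is $\chi(I)\chi(B)=\sigma(B)$, which is \eqref{eq:simplex}.
\end{proof}

\begin{rem}
The triangulation enters only through the linear identity \eqref{eq:add}. The same proof gives
$\bOmega(\cM,\chi)=\sum_Bc_B\chi(B)\partial e_B$ for any coefficients $c_B\in R$ such that, for
all $I$ and $\eps$, the sum of the $c_B$ with $p_\eps\in\conv(B)$ is $1$ if $p_\eps\in\conv(E)$
and $0$ if not. Thus the simplices need not meet face to face, and they may carry signs.
\end{rem}

\section{Expansion in the NBC basis}\label{sec:nbc}

Substituting Proposition~\ref{prop:flag} into Lemma~\ref{lem:nbc} gives a formula in which no
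triangulation appears.

\begin{cor}\label{cor:nbc}
We have $\bOmega(\cM,\chi)=\sum_I\chi(I)\,\partial e_I$, where $I$ runs over the NBC bases for
which $\cM_1,\dots,\cM_r$ are all acyclic. In particular, $\bOmega(\cM,\chi)=0$ if $\cM$ is not
acyclic.
\end{cor}

The canonical form $\bOmega(P,\chi)$ of a tope $P$ is defined in \cite{EL} by reorienting $\cM$
and $\chi$ on the negative part of $P$. Call a flat $F$ a \emph{face} of $P$ if setting the
entries of $P$ on $F$ to zero gives a covector. This holds exactly when the contraction of the
reoriented matroid by $F$ is acyclic. Corollary~\ref{cor:nbc} therefore gives
\[
\bOmega(P,\chi)=\sum_I P(i_1)\cdots P(i_r)\,\chi(I)\,\partial e_I,
\]
where $I$ runs over the NBC bases whose flags consist of faces of $P$.

\section{Examples}\label{sec:examples}

\subsection{Rank two}
Let $\cM$ be realized by $v_1=(1,0)$, $v_2=(1,1)$, $v_3=(0,1)$, with $\chi(i,j)=1$ for $i<j$.
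Its triangulations are $\{13\}$ and $\{12,23\}$. For $I=(1,2)$, the extension $p_\eps$ is the
vector $\eps_2v_2+\delta\eps_1v_1$ with $\delta>0$ small. The cone $12$ contains only
$p_{(1,1)}$, the cone $23$ contains only $p_{(-1,1)}$, and the cone $13$ contains both. Hence
\[
\sigma(12)=1,\qquad\sigma(23)=-1,\qquad\sigma(13)=\sigma(E)=0.
\]
As \eqref{eq:simplex} predicts, these are the residues at $2$ of $e_2-e_1$, $e_3-e_2$ and
$e_3-e_1$. The total vanishes because $\cM/2$ is not acyclic.

\subsection{Rank three}
The example in \cite[\S6.2]{EL} is the cone over the pentagon whose vertices $1,\dots,5$ are
$(1,0)$, $(0,1)$, $(-1,0)$, $(0,-1)$, $(-1,-1)$. Let $\chi$ be positive on counterclockwise
triples. The NBC bases are the triples $(1,j,k)$ with $1<j<k$. Such a basis occurs in
Corollary~\ref{cor:nbc} exactly when $jk$ is an edge of the pentagon, so
\[
\bOmega(\cM,\chi)=\partial e_{123}+\partial e_{135}-\partial e_{145}.
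\]
The triangulation $\{125,235,145\}$ gives $\partial e_{125}+\partial e_{235}-\partial e_{145}$.
The two expressions agree by the relation $\partial e_{1235}=0$.

\end{document}
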